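\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the $8/5$ bound\\ for complements of $3$-colourable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha(G)$ and $\theta(G)$ be the stability number and the clique cover number of a graph $G$. Gy\'arf\'as, Li, Machado, Seb\H{o}, Thomass\'e and Trotignon proved that $\theta(G)\le\lfloor\frac85\alpha(G)\rfloor$ when $G$ is $3$-colourable, and more generally when each induced subgraph of $G$ has a stable set containing at least a third of its vertices. They also showed that this is tight for every value of $\alpha(G)$.

We prove both statements from first principles. The main step is an exchange lemma that moves a single vertex between two cliques. Applied along a walk, it gives in a few lines the theorem of Gallai on critical graphs that the original proof quotes. No matching theory and no results on small extremal graphs are needed.
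\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $\alpha(G)$ and $\omega(G)$ for the largest size of a stable set and of a clique of $G$. We write $\chi(G)$ and $\theta(G)$ for the least number of stable sets and of cliques that partition $V(G)$. A function $f$ \emph{$\chi$-bounds} $G$ if $\chi(H)\le f(\omega(H))$ for all induced subgraphs $H$ of $G$, and it \emph{$\theta$-bounds} $G$ if $\theta(H)\le f(\alpha(H))$ for all such $H$. It is \emph{complementary-bounded} if one function $\theta$-bounds all the graphs that $f$ $\chi$-bounds.

Gy\'arf\'as~\cite{Gy} asked which functions have this property, and what the best $\theta$-bounding function is when they do. For the constant function $2$ the answer is the identity, by K\H{o}nig's theorem. For the constant function $3$, Gy\'arf\'as, Li, Machado, Seb\H{o}, Thomass\'e and Trotignon~\cite{GLMSTT} showed that the answer is $\lfloor\frac85x\rfloor$. Their proof imports three ingredients:
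\begin{itemize}
\item Gallai's theorem on colour-critical graphs~\cite{Ga};
\item bounds on $\theta-\alpha$ for graphs with at most $9$ and at most $12$ vertices, obtained in~\cite{GST};
\item for tightness, the stability number of the Ramsey graph on $13$ vertices.
\end{itemize}
In Section~\ref{s:main} we reprove their theorem (Theorem~\ref{t:main}) without importing any of these. We keep their reduction to connected critical graphs. Gallai's theorem is derived from one exchange (Lemma~\ref{l:exchange}), the small cases reduce to a remark on six vertices (Lemma~\ref{l:six}), and the tight example is checked directly.

Gallai's theorem has several earlier proofs. Those of Gallai~\cite{Ga}, Molloy~\cite{Mo} and Stehl\'\i k~\cite{St19} use matching theory. Stehl\'\i k~\cite{St03} proved the sharper form stated below without it. Seb\H{o}~\cite{Se} gave a quick proof that analyses the components and alternating paths in the union of two covers, and then applies Gallai's lemma on factor-critical graphs. The last two are the closest to ours. Keeping track of the one-vertex classes is their idea, and pairing such a class with a vertex taken from another class is a step in~\cite{Se}. Choosing one optimal solution as close as possible to another is familiar from textbook proofs of Gallai's lemma. What we add is a measure of closeness for which a single move suffices, so that components, alternating paths and Gallai's lemma all disappear.

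\medskip

In Section~\ref{s:not}, which is not needed for Theorem~\ref{t:main}, we observe that the same tool removes the matching theory from the proof in~\cite{GLMSTT} that $x+x/\log^j x$ is not complementary-bounded. We do not revisit the remaining theorem of that paper, on functions that are eventually the identity. The conjecture that $x+c$ is complementary-bounded, left open there, has since been proved by Scott and Seymour~\cite{SS}.

\section{Clique covers of $3$-colourable graphs}\label{s:main}

Let $\mathcal C$ be the class of graphs all of whose induced subgraphs $H$ satisfy $|V(H)|\le3\alpha(H)$. It contains the $3$-colourable graphs.

\begin{theorem}[\cite{GLMSTT}]\label{t:main}
If $G\in\mathcal C$, then $\theta(G)\le\lfloor\frac85\alpha(G)\rfloor$. For each integer $x\ge0$, equality holds for some $3$-colourable graph $G$ with $\alpha(G)=x$.
\end{theorem}

We begin with the examples. Taking indices modulo $5$, let $B$ consist of a short cycle $c_0c_1c_2c_3c_4$, a long cycle $a_0b_0a_1b_1\dots a_4b_4$, and the edges $c_ia_i$ and $c_ib_{i+1}$ for all $i$. This graph is known in Ramsey theory as the bicycle $BC_5$, and its stability number is known too (see~\cite{RK,Kr}). We verify all that we need.

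\begin{itemize}
\item \emph{$\theta(B)\ge8$.} Each vertex of the long cycle has just one neighbour on the short cycle, and the two neighbours of $c_i$ on the long cycle are non-adjacent. So $B$ is triangle-free, and it has $15$ vertices.

\item \emph{$B$ is $3$-colourable.} Colour the short cycle properly with three colours, and give $a_i$ the colour of $c_{i-1}$. The neighbours $a_i,c_{i-1},a_{i+1}$ of $b_i$ use only two colours, so the third is free for $b_i$.

\item \emph{$\alpha(B)=5$.} The colouring gives $\alpha(B)\ge5$. Let $I$ be a stable set containing $t$ of the vertices $c_i$. No two of these are consecutive, so the $t$ pentagons $c_ia_ib_ia_{i+1}b_{i+1}$ with $c_i\in I$ are disjoint. These pentagons and the $5-2t$ edges $a_jb_j$ that they miss cover $I$. Hence $|I|\le2t+(5-2t)=5$.
\end{itemize}

Write $x=5q+r$ with $0\le r\le4$. Take the disjoint union of $q$ copies of $B$, $\lfloor r/2\rfloor$ pentagons and, if $r$ is odd, one isolated vertex. This graph is $3$-colourable, with $\alpha=x$ and $\theta\ge8q+\lfloor\frac32r\rfloor=\lfloor\frac85x\rfloor$. Equality will follow from the upper bound.

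\medskip

We now prepare the upper bound. By a \emph{partition} of $G$ we mean a partition of $V(G)$ into non-empty cliques. It is \emph{optimal} if it has $\theta(G)$ parts. For a partition $P$, let $S(P)$ be the set of vertices $v$ such that $\{v\}$ is a part of $P$. If $P$ is optimal, then no two parts form a clique together, and in particular $S(P)$ is stable. We call $G$ \emph{$\theta$-critical} if $\theta(G-v)<\theta(G)$ for each vertex $v$.

\begin{lemma}\label{l:exchange}
Let $P$ be a partition of a $\theta$-critical graph $G$, and let $w\in V(G)$. Then $G$ has an optimal partition $Q$ with
\[
w\in S(Q)\subseteq S(P)\cup\{w\}.
\]
\end{lemma}

\begin{proof}
Call a clique \emph{good} if it has at least two vertices and lies inside a part of $P$. Since $\theta(G-w)<\theta(G)$, some optimal partition has $\{w\}$ as a part. Among these, choose $Q$ with the most good parts.

Suppose that $z\in S(Q)$, $z\ne w$ and $z\notin S(P)$. The part $A$ of $P$ containing $z$ has another vertex $y$. Let $Y$ be the part of $Q$ containing $y$. As $Q$ is optimal, $Y\cup\{z\}$ is not a clique, so $Y\not\subseteq A$. Thus $Y$ is not good, and $|Y|\ge2$. Replace the parts $\{z\}$ and $Y$ by $\{y,z\}$ and $Y\setminus\{y\}$. The new partition is optimal and still has the part $\{w\}$. It has lost no good part and has gained the good part $\{y,z\}$, a contradiction.
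\end{proof}

\begin{theorem}[Gallai~\cite{Ga}, Stehl\'\i k~\cite{St03}]\label{t:gallai}
Let $v$ be a vertex of a connected $\theta$-critical graph $G$. Then $S(P)=\{v\}$ for some optimal partition $P$. Consequently $|V(G)|\ge2\theta(G)-1$.
\end{theorem}

\begin{proof}
Take a walk $w_1,\dots,w_m$ that visits every vertex and ends at $v$. Starting from any partition $P_0$, Lemma~\ref{l:exchange} gives optimal partitions $P_1,\dots,P_m$ with $w_i\in S(P_i)\subseteq S(P_{i-1})\cup\{w_i\}$.

Let $u\ne v$, and let $i<m$ be the last index with $w_i=u$. The stable set $S(P_{i+1})$ contains the neighbour $w_{i+1}$ of $u$, so it does not contain $u$. No later step can add $u$. Hence $S(P_m)=\{v\}$.
\end{proof}

\begin{lemma}\label{l:six}
A graph $F$ on six vertices with $\alpha(F)<4\le\theta(F)$ has an isolated vertex.
\end{lemma}

\begin{proof}
Let $H$ be a minimal induced subgraph of $F$ with $\theta(H)\ge4$. Then $H$ is $\theta$-critical, and so are its components. As $\alpha(H)<\theta(H)$, some component $K$ has $\alpha(K)<\theta(K)$. It is not complete, so $\alpha(K)\ge2$ and $\theta(K)\ge3$. Theorem~\ref{t:gallai} now forces $\theta(K)=3$ and $|V(K)|\ge5$. So $H$ has a second component. Only one vertex of $F$ is left for it, and this vertex is isolated in $H=F$.
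\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:main}]
Let $G\in\mathcal C$ be a counterexample with the least number $n$ of vertices, and put $\alpha=\alpha(G)$, $\theta=\theta(G)$. Then $5\theta\ge8\alpha+1$. Both parameters are additive over components, so $G$ is connected. Deleting a vertex cannot increase $\alpha$, so $G$ is $\theta$-critical. By Theorem~\ref{t:gallai} we have $2\theta-1\le n\le3\alpha$, and therefore
\[
16\alpha+2\le10\theta\le15\alpha+5.
\]
The only solutions $(\alpha,\theta)$ in positive integers are $(1,2)$ and $(3,5)$. The first is impossible, because a graph with $\alpha=1$ is complete. So $\alpha=3$, $\theta=5$ and $n=9$.

The classical argument for $R(3,4)\le9$ shows that $G$ has a triangle. Indeed, otherwise every neighbourhood is stable, so every degree is at most $3$. Since $n$ is odd, some vertex $u$ has degree at most $2$, and hence has six non-neighbours. Any six vertices contain a triangle or a stable set of size $3$, and the latter together with $u$ contradicts $\alpha=3$.

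Let $T$ be a triangle. Then $\theta(G-T)\ge4$, so $G-T$ has an isolated vertex $v$ by Lemma~\ref{l:six}. All neighbours of $v$ lie in $T$, so its closed neighbourhood $N[v]$ is a clique. Since $\alpha(G-N[v])\le2$, the minimality of $G$ gives $\theta(G-N[v])\le3$. Hence $\theta\le4$, a contradiction.
\end{proof}

\section{Functions with no complementary bound}\label{s:not}

The next lemma takes the place of the matching argument in~\cite[Section~4]{GLMSTT}.

\begin{lemma}\label{l:eps}
Let $\varepsilon\ge0$. If $|V(H)|\le(2+\varepsilon)\alpha(H)$ for all induced subgraphs $H$ of $G$, then $\theta(G)\le(1+\varepsilon)\alpha(G)$.
\end{lemma}

\begin{proof}
As before, a smallest counterexample is connected and $\theta$-critical. It has $\theta\ge\alpha+1$, so Theorem~\ref{t:gallai} gives $\theta+\alpha\le2\theta-1\le|V(G)|\le(2+\varepsilon)\alpha$, a contradiction.
\end{proof}

The construction that follows is the one in~\cite{GLMSTT}. The vertices of the graph $SG_{n,k}$ are the $n$-subsets of $\{1,\dots,2n+k\}$ with no two cyclically consecutive elements, and two of them are adjacent when they are disjoint. Schrijver~\cite{Sc} proved that $\chi(SG_{n,k})=k+2$.

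\begin{theorem}[\cite{GLMSTT}]
Let $h$ be positive and non-decreasing, and suppose that for each $k\ge1$ we have $h(n^k)\le n/k$ for all large $n$. Then $f(x)=x+x/h(x)$ is not complementary-bounded. This applies to $h(x)=\log^j(x+1)$ for every $j>0$.
\end{theorem}

\begin{proof}
Given $k\ge1$, choose $n\ge k+2$ with $h(n^{k+2})\le n/k$, and let $G=SG_{n,k}$. As $3n>2n+k$, the graph $G$ is triangle-free. A vertex is determined by its least element and by the distribution of $k$ surplus positions among its $n$ cyclic gaps. So $|V(G)|\le(2n+k)n^k\le n^{k+2}$.

Let $H$ be a non-empty induced subgraph of $G$. By averaging, some element belongs to at least $\frac{n}{2n+k}|V(H)|$ vertices of $H$, and these form a stable set. So Lemma~\ref{l:eps} applies with $\varepsilon=k/n$. Since $h(\alpha(H))\le n/k$, it yields $\theta(H)\le(1+k/n)\alpha(H)\le f(\alpha(H))$. Thus $f$ $\chi$-bounds the complement of $G$, which has $\alpha\le2$ and $\theta=k+2$ with $k$ arbitrary.
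\end{proof}

\end{document}
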